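\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\A}{\mathfrak{A}^-}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\HFm}{\mathbf{HF}^-}
\newcommand{\CFm}{\mathbf{CF}^-}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}
\title{Surgeries on two-component $L$-space links: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link in $S^3$ is called an $L$-space link when every surgery with
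sufficiently large coefficients is an $L$-space. Y.~Liu proved that, for such
a link with two components, the graded Heegaard Floer homology of every
integral surgery depends only on the framing and on the Alexander polynomials
of the link and its components. We give a shorter proof. Two exact sequences,
together with the fact that a free quotient splits off, take the place of the
rigidity theory and the perturbed surgery complex. The conjugation symmetry is
not needed, and a parity argument fixes the sign of the Alexander polynomial.
Liu's bounds on link Floer homology and on the Alexander coefficients are
recovered along the way.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background on $L$-space links.}
Let $\bb{F}=\bb{Z}/2\bb{Z}$ and $R=\bb{F}[[U]]$. The completed Heegaard Floer
homology $\HFm(Y,\fu)$ of a closed $\Spinc$ three-manifold is a finitely
generated $R$-module. A rational homology sphere is an \emph{$L$-space} when
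this module is free of rank one for every $\fu$.

\begin{defn}[$L$-space link, \cite{GN,Liu}]
A link $L\subset S^3$ with $l$ components is an \emph{$L$-space link} if
$S^3_{p_1,\dots,p_l}(L)$ is an $L$-space whenever all the integers $p_i$ are
large enough.
\end{defn}

For an $L$-space knot, the work of Ozsv\'ath and Szab\'o \cite{OSlens,OSint}
shows that the Alexander polynomial is severely constrained, and that it
determines the Floer homology of all integral surgeries.

\subsection{Alexander polynomials and surgeries.}
Liu extended both statements to links.

\begin{thm}[{\cite[Theorem 1.15]{Liu}}]\label{thm:bounds}
Let $L$ be an $L$-space link with $l\geq2$ components. Then $HFL^-(L,\s)$ has
dimension at most $2^{l-1}$ in each Alexander grading $\s$, and the
coefficients of the multi-variable Alexander polynomial $\Delta_L$ have
absolute value at most $2^{l-2}$. If $l=2$, the non-zero coefficients
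alternate in sign along each row and each column.
\end{thm}

Our main concern is the second extension.

\begin{thm}[{\cite[Theorem 1.17]{Liu}}]\label{thm:main}
Let $L=L_1\cup L_2$ be an oriented $L$-space link, and let $\Lambda$ be any
integral framing matrix for it. Then $\Delta_L$, $\Delta_{L_1}$,
$\Delta_{L_2}$ and $\Lambda$ determine the $R$-module
$\HFm(S^3_\Lambda(L),\fu)$ for every $\Spinc$ structure $\fu$. They determine
its absolute grading when $\fu$ is torsion, and its relative grading otherwise.
\end{thm}

The matrix $\Lambda$ may be singular, and the polynomials need only be given
up to units. Proposition \ref{prop:h} and Theorem \ref{thm:model} make the
answer explicit.

\subsection{Relation to earlier work.}
Liu starts from the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}.
Using rigidity results for chain maps and homotopies from \cite{Liu2}, he
replaces the surgery complex by a smaller, homotopy equivalent one. This
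\emph{perturbed surgery complex} is the input for the later computations in
\cite{GLM,Li,SZ}. Chen, Zemke and Zhou \cite{CZZ} study a finer invariant, the
surgery bimodule, by means of Koszul duality.

We also start from the surgery formula, which holds for arbitrary links, and
we arrive at Liu's small complex. The route is shorter in three places.
\begin{enumerate}[(A)]
\item \emph{The surgery complex is never modified.} Exact sequences compute
its homology up to one extension. The quotient in that extension lies in a
torsion-free module, so it is free and the extension splits (Lemma
\ref{lem:split}). This replaces \cite[Proposition 5.1 and Lemma 5.6]{Liu} and
the theory from \cite{Liu2} behind them. No homological perturbation or
formality result is used.
\item \emph{Both kinds of edge maps are computed at once.} They are built from
two chain maps whose composite is $U$, so their effect on homology can be read
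from degrees (Lemma \ref{lem:step}). This replaces the conjugation symmetry
\cite[Lemma 5.5]{Liu}.
\item \emph{The sign of $\Delta_L$ is fixed by parity} (Proposition
\ref{prop:h}). This replaces the study of extremal coefficients in
\cite[Theorem 5.11 and Definition 5.12]{Liu}.
\end{enumerate}

Several ideas below are borrowed. The function $h$ and its relation to
Alexander polynomials come from Gorsky and N\'emethi \cite{GN}. Our proof of
Theorem \ref{thm:bounds} is essentially Liu's, written in terms of $h$. The
two maps in (B) are the usual actions of the variables $Z_i$ and $W_i$ on the
link Floer complex, as in \cite{CZZ}. Liu already used parity to discard the
diagonal maps. Filtering the surgery complex by the cube goes back to Lidman
\cite{Lid} and to Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, and the latter
combine it with parity for plumbed manifolds. We do not know of an earlier
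proof of Theorem \ref{thm:main} by the splitting in (A), or of the argument
in (C).

\subsection{Organization and conventions.}
Section 2 introduces $h$. Section 3 proves Theorem \ref{thm:bounds} and
recovers $h$ from Alexander polynomials. Section 4 proves Theorem
\ref{thm:main}. The results we quote are general ones, and none of them is
about $L$-space links.

Since we use completed coefficients, a graded module is the direct product of
its homogeneous parts. The variable $U$ has degree $-2$, and the generator of
$\HFm(S^3)$ has degree $0$. Alexander polynomials are symmetrized, with
$\Delta_K(1)=1$ for a knot $K$. For a link this leaves an overall sign free.
We write $\e_1,\dots,\e_l$ for the standard basis of $\bb{Z}^l$, and call
\[
\delta_if(\s)=f(\s-\e_i)-f(\s)
\]
the \emph{steps} of a function $f$. When $l=2$, we put
$\lambda=\mathrm{lk}(L_1,L_2)$.

\section{Generalized Floer complexes of $L$-space links}

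\subsection{Generalized Floer complexes.}
Choose an admissible Heegaard diagram for an oriented link $L$, with two
basepoints on each of its $l$ components. The complex $\CFm(S^3)$ is free over
$\bb{F}[[U_1,\dots,U_l]]$ on finitely many intersection points. It has a
Maslov grading, and an Alexander filtration $A=(A_1,\dots,A_l)$ with values in
\[
\bb{H}(L)=\prod_{i=1}^l\Big(\bb{Z}+\tfrac12\mathrm{lk}(L_i,L-L_i)\Big).
\]
Multiplication by $U_i$ lowers the Maslov grading by $2$ and lowers $A$ by
$\e_i$. For $\s\in\bb{H}(L)$, let $\A_\s=\A_\s(L)$ be the subcomplex
$\{A\leq\s\}$. Then
\[
HFL^-(L,\s)=H_*\big(\A_\s/(\A_{\s-\e_1}+\dots+\A_{\s-\e_l})\big).
\]
Once $s_i$ is large, $\A_\s$ no longer depends on it, and we write
$s_i=+\infty$ for any such value. In particular,
$\A_{+\infty,\dots,+\infty}=\CFm(S^3)$.

\begin{fact}[Large surgeries, {\cite[Theorem 12.1]{MO}}]\label{fact:large}
Fix $\s$. If all $p_i$ are large enough, then
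$H_*(\A_\s)\cong\HFm(S^3_{p_1,\dots,p_l}(L),\fu)$ for some $\fu$, with every
$U_i$ acting as $U$.
\end{fact}

\begin{fact}[Forgetting a component, {\cite[Section 3]{MO}}]\label{fact:forget}
If $l=2$, then $H_*(\A_{s_1,+\infty}(L))$ and
$H_*(\A_{s_1-\lambda/2}(L_1))$ are isomorphic as Maslov graded
$\bb{F}[[U_1]]$-modules. The same holds with the components exchanged.
\end{fact}

\begin{fact}[Euler characteristics, \cite{OSlinks}]\label{fact:euler}
We have
\[
\sum_{\s}\chi(HFL^-(L,\s))\,x_1^{s_1}\cdots x_l^{s_l}=
\begin{cases}
\pm(x_1\cdots x_l)^{1/2}\,\Delta_L(x_1,\dots,x_l),& l\geq2,\\
(1+x_1^{-1}+x_1^{-2}+\cdots)\,\Delta_L(x_1),& l=1.
\end{cases}
\]
\end{fact}

\subsection{The function $h$.}
By Fact \ref{fact:large}, an $L$-space link satisfies
\begin{equation}\label{eq:free}
H_*(\A_\s)\cong R\quad\text{for all $\s$, with every $U_i$ acting as $U$.}
\end{equation}
By Fact \ref{fact:forget}, so does each component of a two-component $L$-space
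link. Whenever \eqref{eq:free} holds, let $g_\s$ be the homogeneous generator
of $H_*(\A_\s)$, and define $h=h_L$ by $\deg g_\s=-2h(\s)$.

\begin{lem}\label{lem:step}
The function $h$ is integer valued, its steps lie in $\{0,1\}$, and it
vanishes at $(+\infty,\dots,+\infty)$. For $N\geq0$, the inclusion
$\A_\s\to\A_{\s+N\e_i}$ and the map $U_i^N\colon\A_\s\to\A_{\s-N\e_i}$ act on
homology by
\[
g_\s\mapsto U^{h(\s)-h(\s+N\e_i)}g_{\s+N\e_i}
\qquad\text{and}\qquad
g_\s\mapsto U^{N+h(\s)-h(\s-N\e_i)}g_{\s-N\e_i}.
\]
\end{lem}

\begin{proof}
The chain maps
\[
\A_\s\xrightarrow{\ U_i\ }\A_{\s-\e_i}\hookrightarrow\A_\s
\]
have degrees $-2$ and $0$, and their composite induces $U$. So one of them
sends generator to generator, and the other sends generator to $U$ times
generator. Hence $\delta_ih(\s)\in\{0,1\}$. The generator of $\HFm(S^3)$ has
degree $0$, so $h(+\infty,\dots,+\infty)=0$ and $h$ is integer valued. Each
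map in the statement is a composite of $N$ maps as above. It is therefore
non-zero on homology, and its degree forces the exponent.
\end{proof}

\section{The function $h$ and Alexander polynomials}

\subsection{Proof of Theorem \ref{thm:bounds}.}
\begin{proof}
Put $Q_k(\s)=\A_\s/(\A_{\s-\e_1}+\dots+\A_{\s-\e_k})$. This complex is spanned
by the monomials with $A_i=s_i$ for $i\leq k$ and $A_i\leq s_i$ for $i>k$, so
there are exact sequences
\[
0\to Q_k(\s-\e_{k+1})\to Q_k(\s)\to Q_{k+1}(\s)\to0.
\]
By Lemma \ref{lem:step} and the case $k=0$, the homology of $Q_1(\s)$ has
dimension $\delta_1h(\s)\leq1$ and lies in even degree. Induction on $k$ now
gives $\dim HFL^-(L,\s)\leq2^{l-1}$ and
\begin{equation}\label{eq:chi}
\chi(HFL^-(L,\s))=(-1)^{l-1}\,\delta_1\cdots\delta_l\,h(\s).
\end{equation}
For $l\geq2$, the right side adds $2^{l-2}$ values of the $\{0,1\}$-valued
function $\delta_1h$ and subtracts $2^{l-2}$ others. With Fact
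\ref{fact:euler}, this bounds the coefficients of $\Delta_L$. For $l=2$, the
coefficients in a row or column are, up to one overall sign, the successive
differences of a sequence of zeros and ones. So the non-zero ones alternate.
\end{proof}

The derivation of \eqref{eq:chi} used only \eqref{eq:free}, and is also valid
for $l=1$.

\subsection{A formula for $h$.}
\begin{prop}\label{prop:h}
Let $L=L_1\cup L_2$ be an $L$-space link. Write
$\Delta_{L_k}(t)=\sum_j a^{(k)}_jt^j$ and
$\Delta_L(x,y)=\sum_{i,j}a_{i,j}x^iy^j$, and put
$S(\s)=\sum_{i>s_1,\,j>s_2}a_{i,j}$. Then
\begin{align}
h_{L_k}(n)&=\sum_{j>n}(j-n)\,a^{(k)}_j,\label{eq:hknot}\\
h_L(\s)&=h_{L_1}(s_1-\lambda/2)+h_{L_2}(s_2-\lambda/2)+\varepsilon S(\s)
\label{eq:hlink}
\end{align}
for a constant $\varepsilon=\pm1$. Moreover, $h_L$ is the only function of the
form \eqref{eq:hlink} whose steps all lie in $\{0,1\}$. Thus $h_L$ is
determined by $\lambda$ and the three polynomials.
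\end{prop}

\begin{proof}
By \eqref{eq:chi} and Fact \ref{fact:euler},
$h_{L_k}(m-1)-h_{L_k}(m)=\sum_{j\geq m}a^{(k)}_j$. Summing over $m>n$ gives
\eqref{eq:hknot}.

Let $G(\s)=h_L(\s)-h_{L_1}(s_1-\lambda/2)-h_{L_2}(s_2-\lambda/2)$. By Fact
\ref{fact:forget}, $G$ vanishes as soon as either coordinate is large. By
\eqref{eq:chi} and Fact \ref{fact:euler},
\[
\delta_1\delta_2G(\bt)=\delta_1\delta_2h_L(\bt)
=\varepsilon\,a_{t_1-1/2,\,t_2-1/2}.
\]
Summing over $t_1>s_1$ and $t_2>s_2$ gives $G=\varepsilon S$.

Suppose that both signs in \eqref{eq:hlink} give functions with steps in
$\{0,1\}$. The steps of their difference $2S$ are even and lie in
$\{-1,0,1\}$, so they vanish. Since $S(\s)=0$ for large $\s$, we get $S=0$,
and the two functions coincide.
\end{proof}

\section{Surgeries on two-component $L$-space links}

\subsection{The link surgery formula.}
Let $L$ be any oriented two-component link, presented by a basic Heegaard
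diagram in the sense of \cite{MO}. Let $\Lambda_1,\Lambda_2$ be the columns of
$\Lambda$. The $\Spinc$ structures on $S^3_\Lambda(L)$ are identified with the
cosets $\fu$ of $\bb{Z}\Lambda_1+\bb{Z}\Lambda_2$ in $\bb{H}(L)$.

For $M\subseteq\{1,2\}$, let $\s^M$ be obtained from $\s$ by setting the
coordinates in $M$ equal to $+\infty$. Put
\[
C_{M,\s}=\A_{\s^M},\qquad
C^k=\bigoplus_{|M|=k}\ \prod_{\s\in\fu}C_{M,\s},\qquad
C(\fu)=C^0\oplus C^1\oplus C^2.
\]
These are $R$-modules through $U=U_1$. Finally, let
$c_\s=2\s-\sum_i\Lambda_i$. The class of $\s$ is torsion exactly when
$c_\s=\Lambda v$ for a rational vector $v$, and then we write
$c_\s^2=v^T\Lambda v$.

\begin{thm}[Manolescu--Ozsv\'ath; Zemke]\label{thm:MO}
There is an $R$-linear differential $D=D_0+D_1+D_2$ on $C(\fu)$, with
$D_j(C^k)\subseteq C^{k+j}$, that has the following properties.
\begin{enumerate}[(a)]
\item $D_0$ is the product of the differentials of the $C_{M,\s}$. The map
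$D_1$ is the sum of chain maps
\[
\Phi^{+i}\colon C_{M,\s}\to C_{M\cup\{i\},\s},\qquad
\Phi^{-i}\colon C_{M,\s}\to C_{M\cup\{i\},\s+\Lambda_i}\qquad(i\notin M),
\]
which do not depend on the surgery coefficients. For $\bt=\s^M$ and large $N$,
they are respectively the inclusion $\A_\bt\to\A_{\bt+N\e_i}$ and the map
$U_i^N\colon\A_\bt\to\A_{\bt-N\e_i}$, each followed by a homogeneous
$R$-linear homotopy equivalence.
\item Let $m$ be the divisibility of $c_1(\fu)$, an even integer that is $0$
for torsion $\fu$. Suitable shifts of the Maslov gradings of the $C_{M,\s}$
give a relative $\bb{Z}/m$-grading in which $D$ and each $\Phi^{\pm i}$ have
degree $-1$. As relatively graded $R$-modules,
\[
H_*(C(\fu),D)\cong\HFm(S^3_\Lambda(L),\fu).
\]
\item For torsion $\fu$, the absolute grading is obtained by adding
\begin{equation}\label{eq:shift}
\frac{c_\s^2-3\sigma(\Lambda)}{4}+\frac{l}{2}-|M|
\end{equation}
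to the Maslov grading of $C_{M,\s}$. Here $\sigma$ is the signature, and
$l=2$ is the number of components.
\end{enumerate}
\end{thm}

Parts (a) and (b) are \cite[Theorem 1.1 and Section 9]{MO}. That paper uses
the basis $\prod_jU_j^{\max(A_j(\x)-t_j,0)}\x$ of $\A_\bt$. In these bases,
the inclusion and the map $U_i^N$ in (a) become the maps
$\x\mapsto U_i^{\max(\pm(A_i(\x)-t_i),0)}\x$ used there. The homotopy
equivalences are the ones induced by Heegaard moves.

Part (c) is proved in \cite[Section 10]{Zem}. We quote it in the form of
\cite[Section 5]{BLZ}, which allows any number of components and assumes
$\det\Lambda\neq0$. The case $\det\Lambda=0$ is deduced from this in Section
\ref{sec:singular}.

\subsection{A splitting lemma.}
The next lemma lets us compute homology without knowing $D_2$.

\begin{lem}\label{lem:split}
Let $C=C^0\oplus C^1\oplus C^2$ be a sum of $\bb{Z}/m$-graded $R$-modules,
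with $m\geq0$ even. Let $D=D_0+D_1+D_2$ be an $R$-linear differential of
degree $-1$, with $D_j(C^k)\subseteq C^{k+j}$. Put $E^k=H_*(C^k,D_0)$, and let
\[
E=\big(E^0\xrightarrow{\ d\ }E^1\xrightarrow{\ d\ }E^2\big)
\]
be the complex induced by $D_1$. Suppose that $E^k$ lies in degrees congruent
to $k$ modulo $2$, that $E^0$ is torsion-free, and that $H_*(C)$ is finitely
generated. Then, as graded $R$-modules,
\[
H_*(C)\cong H^0(E)\oplus H^1(E)\oplus H^2(E).
\]
\end{lem}

\begin{proof}
Let $B$ be the subcomplex $C^1\oplus C^2$. By the parity assumption, the
homology sequences of the pairs $(B,C^2)$ and $(C,B)$ read
\begin{gather*}
0\to H_\od(B)\to E^1\xrightarrow{\ d\ }E^2\to H_\ev(B)\to0,\\
0\to H_\ev(B)\to H_\ev(C)\to E^0\xrightarrow{\ \partial\ }H_\od(B)
\to H_\od(C)\to0.
\end{gather*}
The first identifies $H_\ev(B)$ with $H^2(E)$. It also identifies $H_\od(B)$
with $\ker(d|_{E^1})$, through the projection to $C^1$. This projection takes
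$\partial[x]=[D_1x+D_2x]$ to $d[x]$. So the second sequence gives
$H_\od(C)\cong H^1(E)$ and an exact sequence
\begin{equation}\label{eq:ext}
0\to H^2(E)\to H_\ev(C)\to H^0(E)\to0.
\end{equation}
The module $H^0(E)$ is finitely generated by \eqref{eq:ext}, and torsion-free
because it lies in $E^0$. Hence it is free. It has a homogeneous basis,
obtained by lifting one from $H^0(E)/UH^0(E)$. Choosing homogeneous preimages
of this basis splits \eqref{eq:ext} as a sequence of graded modules.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
Now let $L$ be an $L$-space link. When $t_i$ is finite, define
\[
n^+_i(\bt)=h(\bt)-h(\bt+N\e_i),\qquad
n^-_i(\bt)=N+h(\bt)-h(\bt-N\e_i)\qquad(N\gg0).
\]
These numbers do not depend on $N$, since for large $N$ we have
$\A_{\bt+(N+1)\e_i}=\A_{\bt+N\e_i}$ and
$\A_{\bt-(N+1)\e_i}=U_i\A_{\bt-N\e_i}$. Let
$E(\fu)=\bigoplus_M\prod_{\s\in\fu}R\cdot[M,\s]$, with
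\begin{equation}\label{eq:d}
d[M,\s]=\sum_{i\notin M}\Big(U^{n_i^+(\s^M)}\,[M\cup\{i\},\s]
+U^{n_i^-(\s^M)}\,[M\cup\{i\},\s+\Lambda_i]\Big).
\end{equation}
Regard each term of \eqref{eq:d} as an edge between two generators. The
resulting graph is connected: the first kind of edge connects all generators
with the same $\s$, and the second kind moves $\s$ by $\Lambda_i$. So there is
at most one relative $\bb{Z}/m$-grading on $E(\fu)$ in which the generators are
homogeneous and every term of \eqref{eq:d} has degree $-1$.

\begin{thm}\label{thm:model}
This grading exists, $d^2=0$, and
$\HFm(S^3_\Lambda(L),\fu)\cong H_*(E(\fu),d)$ as relatively graded
$R$-modules. For torsion $\fu$, the absolute grading is given by
\begin{equation}\label{eq:gr}
\deg\,[M,\s]=-2h(\s^M)+\frac{c_\s^2-3\sigma(\Lambda)}{4}+1-|M|.
\end{equation}
\end{thm}

\begin{proof}
Homology commutes with direct products, so \eqref{eq:free} identifies
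$H_*(C(\fu),D_0)$ with $E(\fu)$, where $[M,\s]$ is the generator $g_{\s^M}$ of
$H_*(C_{M,\s})$. A homogeneous homotopy equivalence takes generator to
generator. By Theorem \ref{thm:MO}(a) and Lemma \ref{lem:step}, the maps
$\Phi^{\pm i}$ therefore induce the terms of \eqref{eq:d}. Thus $D_1$ induces
$d$, and parts (b) and (c) of that theorem give the stated gradings.

It remains to check the hypotheses of Lemma \ref{lem:split}. Along each edge
of our connected graph, both $\deg\,[M,\s]$ and $|M|$ change parity. So, after
an overall shift of the grading, $E^k$ lies in degrees congruent to $k$ modulo
$2$. The module $E^0$ is a product of copies of $R$, hence torsion-free.
Finally, $H_*(C(\fu))\cong\HFm(S^3_\Lambda(L),\fu)$ is finitely generated.
\end{proof}

The graded complex $E(\fu)$ is defined by $h$ and $\Lambda$ alone. The linking
number is an entry of $\Lambda$, so Proposition \ref{prop:h} recovers $h$ from
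the data in Theorem \ref{thm:main}. That theorem follows. \qed

\subsection{The grading shift for singular framings.}\label{sec:singular}
We deduce Theorem \ref{thm:MO}(c) for $\det\Lambda=0$ from the non-singular
case. This concerns the surgery formula itself, and $L$ may be any
two-component link. Let $\fu$ be torsion.

Replacing $\s$ by $\s+\Lambda_i$ increases \eqref{eq:shift} by $2s_i-\lambda$.
Neither this number nor the maps $\Phi^{\pm i}$ depend on the surgery
coefficients. So the $\Phi^{\pm i}$ have degree $-1$ for the grading given by
\eqref{eq:shift}, as they do in the non-singular case. That grading is
therefore correct up to a constant.

To find the constant, let $L'$ be empty if $\Lambda=0$, and a component with
non-zero coefficient otherwise. The restricted framing $\Lambda'$ is
non-singular. The cobordism $W$ from $S^3_{\Lambda'}(L')$ to $S^3_\Lambda(L)$
consists of $b=2-\operatorname{rank}\Lambda$ two-handles, each of which
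raises $b_1$. Consider the factors $C_{M,\s}$ for which $M$ contains the
indices of $L-L'$, and $\s$ lies in one coset, inside $\fu$, of the span of
the $\Lambda_i$ with $L_i\subseteq L'$. They form a surgery complex for
$(L',\Lambda')$. By \cite[Section 14]{MO}, its inclusion into $C(\fu)$ induces
the cobordism map of a $\Spinc$ structure on $W$.

This map is non-zero. Indeed, $HF^\infty$ is standard when $b_1\leq2$
\cite[Theorem 10.1]{OSprop}, and in that case a two-handle that raises $b_1$
induces an injection on $HF^\infty$ in torsion $\Spinc$ structures
\cite[Proposition 9.3]{OSabs}. The intersection form of $W$ vanishes, so the
map has degree $-b/2$. On the other hand, $c_\s^2$ and $\sigma$ are the same
for $(L,\Lambda)$ as for $(L',\Lambda')$, while $l$ and $|M|$ are both larger
by $b$. So \eqref{eq:shift} also assigns degree $-b/2$ to the inclusion, and
the constant is zero.

\subsection{An example.}
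\begin{example}[The Whitehead link]
Let $L$ be the Whitehead link, with the chirality that makes it an $L$-space
link \cite[Example 3.1]{Liu}. Its components are unknots, $\lambda=0$, and we
may take $\Delta_L=(x^{1/2}-x^{-1/2})(y^{1/2}-y^{-1/2})$. Then $S$ equals $1$
at the origin and $0$ elsewhere. The sign $\varepsilon=-1$ would give
$\delta_1h(1,0)=-1$, so
\[
h(\s)=\max(-s_1,0)+\max(-s_2,0)+S(\s).
\]
For $\Lambda=0$, the torsion $\Spinc$ structure is $\fu=\{(0,0)\}$. The terms
of \eqref{eq:d} cancel in pairs, and \eqref{eq:gr} gives
\[
\HFm(S^3_{0,0}(L),\fu)\cong R_{(0)}^{\,2}\oplus R_{(-1)}^{\,2},
\]
where the subscripts are the degrees of the generators. Here both ends of the
extension \eqref{eq:ext} are non-zero.
\end{example}

\end{document}
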